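# Near-Optimal Resource Allocation with Swapping and Purification for Distributed Quantum Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum computers that pool their resources compete for the entangled pairs of the network that connects them. Cicconetti, Conti and Passarella formulated this allocation problem, proposed a round-robin heuristic, and left purification open. Later guarantees for rate allocation exclude purification, restrict its use, or hold relative to a fidelity grid. We give a deterministic algorithm that comes within a factor $1-\varepsilon$ of the best adaptive protocol built from probabilistic swapping and recurrence purification of Werner states. Operations may be noisy and nested in any order and to any depth, and every capacity and fidelity constraint is met exactly. The result covers total rate, weighted max-min fairness and $\alpha$-fairness on any topology. The running time is polynomial in the input length, $1/\varepsilon$, the ratio between swapping probabilities, and the logarithm of the number of link pairs needed per delivered pair. The proof shows that cheapest protocols are shallow, and that nearly cheapest ones have fidelities that can be certified with polynomially many bits.

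## I. Introduction

Distributed Quantum Computing (QC) runs a circuit on several processors, which consume entangled pairs to execute remote gates. An application of this kind, called an *app* in [1], has a host, a pool of peers, a minimum fidelity and a weight. It uses as many pairs as it receives, so the network must decide how to share its links.

Cicconetti *et al.* [1] serve apps by Weighted Round Robin (WRR) over $k$ shortest paths per peer. This has two limits. The result can be arbitrarily far from optimal, as shown in Sec. V. Moreover, swapping alone cannot serve distant peers: with links of fidelity 0.95, no path of three or more hops reaches fidelity 0.9.

**Purification** restores fidelity at the expense of rate, but it changes the optimization problem. The objects to be allocated become trees of operations, of which there are infinitely many. A useful tree may have exponentially many leaves, and its exact fidelity may need exponentially many bits.

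*Our main contribution is an approximation scheme that jointly chooses peers, routes, swapping orders, purification schedules and fair rates, with no restriction on the trees and no relaxation of the fidelity thresholds (Theorem 1).* To our knowledge it is the first such scheme.

Sec. II describes the operations and Sec. III reviews related work. Sec. IV contains the model, the algorithm and the proofs. Sec. V evaluates the scheme analytically, and Sec. VI concludes.

## II. Basics of Entanglement Swapping and Purification

A *Werner state* with parameter $w\in[0,1]$ is $w|\Phi^+\rangle\langle\Phi^+|+(1-w)I/4$. Its fidelity is $(1+3w)/4$. We call $w$ the *quality* of a pair, and the two nodes holding the pair its *ends*.

**Swapping** at node $z$ consumes a pair of quality $a$ with ends $u,z$ and a pair of quality $b$ with ends $z,v$, where $u\ne v$. With probability $q_z\in(0,1]$ it yields a pair of quality $\gamma_z ab$ with ends $u,v$. The factor $\gamma_z\in(0,1]$ models local noise.

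**Purification** consumes two pairs of qualities $a,b$ with the same ends. With probability $p(a,b)$ it yields one pair of quality $g(a,b)$, where

$$p(a,b)=\frac{1+\nu ab}{2},\qquad g(a,b)=\frac{\beta\,(a+b+4ab)}{3(1+\nu ab)}. \tag{1}$$

The constants may depend on the ends and satisfy $0\le\nu\le1$ and $0\le\beta\le(1+\nu)/2$. This covers the following cases.

- $\beta=\nu=1$ is the recurrence protocol of Bennett *et al.* [2], including the final twirl to Werner form.
- $\beta=P(1+V)/2$ and $\nu=PV$ describe noise of the kind studied in [3]. The gates are ideal with probability $P$ and otherwise depolarize, the parity is read correctly with probability $(1+V)/2$, and a fair coin selects the measured pair.
- $\beta=0$ disables purification between the two nodes.

Direct subtraction gives

$$\frac{g(a',b)-g(a,b)}{a'-a}=\frac{\beta\,(1+4b-\nu b^2)}{3(1+\nu ab)(1+\nu a'b)}\in\Big[\frac\beta3,\frac53\Big], \tag{2}$$

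where the lower bound uses $1+4b-b^2\ge(1+b)^2$. Thus, for both operations, the output quality and the success probability are nondecreasing in each input. Also $g(a,b)\le g(1,1)\le\min\{1,2\beta\}$, and inputs of quality below 1 give an output of quality below 1.

## III. Related Work

For **swapping alone**, Dai *et al.* [4] characterize the optimal rate with quantum memories by a linear program. Chakraborty *et al.* [5] maximize the total rate under a fidelity threshold when all links have equal fidelity. The authors of [1] study service differentiation for their heuristic in [6].

For unequal links, Gu *et al.* [7] give a Fully Polynomial-Time Approximation Scheme (FPTAS) for the best fidelity at a prescribed rate between two nodes. Zhang *et al.* [8] treat many node pairs under throughput and lexicographic fairness requirements, proving NP-hardness and giving approximation schemes. These schemes keep the rates exact and approximate the fidelity. Without purification, their guarantees and ours are complementary.

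For **purification**, Jia and Chen [9] give approximation algorithms for single-link schedules and for routing in which all purification precedes all swapping. Gu *et al.* [10] give an approximation scheme for cost-aware distribution with purification, which is a precedent for our Sec. IV-C. We know that work only from summaries, according to which it approximates the fidelity under a cost budget.

Yang *et al.* [11] optimize over trees containing both operations, by dynamic and linear programming. Their optimality statements are relative to a discretization and, where one is imposed, to a bound on purification rounds. Under such a bound they also limit the height of optimal trees. Sanchez Hidalgo *et al.* [12] formulate the problem with arbitrary sequences of operations, and Mandilara *et al.* [13] study flexible orders and schedules on chains. *We know of no earlier polynomial-time approximation ratio for sharing link capacities that holds against all trees of operations.*

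We use two classical techniques: multiplicative weights for packing problems [14] and cost rounding for constrained optimization [15], [16]. The idea that one should purify pairs of similar quality underlies banded purification [17]. Lemma 1 proves a quantitative counterpart for costs.

## IV. Generation Trees and Resource Allocation

We first state the model and the result. We then study cheapest trees under link prices, show how to find them, and use them to allocate resources.

### A. System model

The network has $n\ge2$ nodes and $m$ undirected links, possibly parallel. Link $e$ supplies $C_e>0$ pairs per second of quality $w_e\in(0,1)$. As in [4], [7], nodes can store pairs, and we take the memories to be ideal. The memoryless model of [1] is treated in Sec. V.

App $i$ has a host $h_i$, a set of peers $\mathcal W_i\not\ni h_i$, a weight $\rho_i>0$ and a minimum fidelity $F_i^{\min}<1$. Put $\theta_i=\max\{0,(4F_i^{\min}-1)/3\}$. All data are rational. Let $Q\ge4$ be a common denominator of all the $w_e,\gamma_z,\beta,\nu,\theta_i$, so that $\log Q$ is polynomial in the input length. Let $\chi=q_{\max}/q_{\min}$. In [1], [5], [8] all swaps have the same success probability, so $\chi=1$.

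A *tree* is a link, or $\mathrm{Swap}_z(X,Y)$, or $\mathrm{Pur}(X,Y)$, where $X,Y$ are trees with suitable ends. Its ends and its quality $w(T)<1$ follow from Sec. II. Its *height* is the largest number of operations on a root-to-leaf path.

The expected consumption per output pair is a vector $N(T)\in\mathbb R^m$. It is the unit vector of $e$ for a link $e$, and otherwise

$$N(T)=\frac{N(X)+N(Y)}{p_T}, \tag{3}$$

where $p_T$ is the success probability at the root. The *overhead* of $T$ is $\sum_eN_e(T)$.

A tree is *admissible* for app $i$ if it joins $h_i$ to a peer and $w(T)\ge\theta_i$. An *allocation* assigns rates $x_{i,T}\ge0$ to finitely many admissible trees so that

$$\sum_{i,T}x_{i,T}N_e(T)\le C_e\quad\text{for every link }e. \tag{4}$$

The net rate of app $i$ is $r_i=\sum_Tx_{i,T}$. As in the swapping-only case [4], [7], adaptivity gives no advantage over allocations.

**Proposition 1.** *Every allocation can be sustained in the long run. Conversely, let a protocol run for time $t$, receive at most $C_et$ pairs from each link $e$, and adaptively swap, purify, discard and deliver pairs. Its expected numbers of admissible deliveries, divided by $t$, are the net rates of an allocation.*

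*Proof.* For the first claim, divide the link pairs among the trees and their leaves according to (3), and execute the operations in batches. By induction on the tree and the law of large numbers, tree $T$ yields $x_{i,T}t-o(t)$ pairs for app $i$.

For the converse, label each pair by the tree that produced it. Sum $N_e(T)$ over all stored and delivered pairs, and subtract the number of pairs generated on $e$. Generation and delivery leave this quantity unchanged, and discarding cannot increase it. By (3), an operation has zero expected effect on it. The number of events is bounded, so the expected sum of $N_e(T)$ over delivered pairs is at most $C_et$. This is (4). ∎

The objective is a concave function $\Phi(r)\ge0$ with $\Phi(tr)=t\Phi(r)$ for $t\ge0$. Given a positive vector $\pi$, we must be able to find in polynomial time a rational $d\ge0$ with $\Phi(d)\ge1$ that minimizes $\pi\cdot d$ within a factor $1+\varepsilon$. We call $d$ a *cheap bundle*. Table I lists the standard cases, with $\sum_i\rho_i=1$.

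**Table I. Objectives and their cheapest bundles.**

| Objective | $\Phi(r)$ | Cheapest bundle |
|---|---|---|
| Weighted max-min | $\min_i r_i/\rho_i$ | $d=\rho$ |
| Weighted total rate | $\sum_i\rho_ir_i$ | one app minimizing $\pi_i/\rho_i$ |
| Proportional fairness | $\prod_i r_i^{\rho_i}$ | $d_i\propto\rho_i/\pi_i$ |
| $\alpha$-fairness, fixed rational $\alpha>0$, $\alpha\ne1$ | $(\sum_i\rho_ir_i^{1-\alpha})^{1/(1-\alpha)}$ | $d_i\propto(\rho_i/\pi_i)^{1/\alpha}$ |

Let $\mathrm{OPT}$ be the supremum of $\Phi(r)$ over all allocations.

**Theorem 1.** *Let $\Lambda$ be given such that every app has at least one admissible tree of overhead at most $\Lambda$. For every $\varepsilon\in(0,1)$, a deterministic algorithm finds an allocation with $\Phi(r)\ge(1-\varepsilon)\mathrm{OPT}$. It uses a number of bit operations polynomial in the input length, $1/\varepsilon$, $\chi$ and $\log\Lambda$.*

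The trees are output with repeated subtrees shared. The number $\Lambda$ does not restrict the trees that count towards $\mathrm{OPT}$, and Corollaries 1 and 2 remove it from the running time. In the proofs, $1/\varepsilon$ is an integer that is at least 6.

### B. Structure of cheapest trees

Fix link prices $y_e\ge1$ and define the *cost* $c(T)=y\cdot N(T)$. The cost is at least the number of leaves, so every nonempty set of trees has a cheapest member.

For a subtree $S$ of $T$, let $\mu(S)$ be the product of the reciprocal success probabilities at its proper ancestors. Replace $S$ by a tree $S'$ with the same ends and $w(S')\ge w(S)$. No quality or success probability above $S$ decreases, so the resulting tree $T'$ satisfies

$$w(T')\ge w(T),\qquad c(T')\le c(T)+\mu(S)\big(c(S')-c(S)\big). \tag{5}$$

Call a tree *efficient* if no strictly cheaper tree with the same ends has at least its quality. A cheapest tree with given ends that meets a threshold is efficient. By (5), so is every subtree of an efficient tree.

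The first obstacle is that purification can succeed with probability close to 1. A long sequence of purifications with cheap auxiliary pairs could then add depth at almost no cost. The next lemma excludes this.

**Lemma 1 (balance).** *If $Z=\mathrm{Pur}(X,Y)$ is efficient, then $w(X)$ and $w(Y)$ lie strictly between $1/4$ and $w(Z)$, and*

$$c(Z)\ge\tfrac87\max\{c(X),c(Y)\}.$$

*Proof.* Let $a=w(X)\ge b=w(Y)$. Since $Y$ is efficient, $c(Y)\le c(X)$. Since $X$ is cheaper than $Z$, we have $g(a,b)>a$. Together with $g(a,b)\le(a+b+4ab)/3$, this gives

$$2a<b(1+4a)\le a(1+4a).$$

Hence $a>1/4$ and $b>2a/(1+4a)>1/4$.

If $p(a,b)\le7/8$, the cost bound follows from (3). Otherwise $\nu ab>3/4$, so $\nu b^2\ge3b/4$. By (2),

$$g(a,b)-g(b,b)\le(a-b)\,\frac{1+13b/4}{(21/4)(1+3b/4)}\le\frac{68}{147}(a-b)\le\frac{a-b}2 .$$

Therefore $b':=g(b,b)>(a+b)/2$. For a fixed sum $a+b\le2$, the function $g$ is nondecreasing in the product $ab$. It follows that

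$$g(b',b')\ge g\Big(\frac{a+b}2,\frac{a+b}2\Big)\ge g(a,b),\qquad p(b',b')\ge p(a,b).$$

So the tree $\mathrm{Pur}(\mathrm{Pur}(Y,Y),\mathrm{Pur}(Y,Y))$ has at least the quality of $Z$. Its cost is

$$\frac{4c(Y)}{p(b,b)\,p(b',b')}\le\frac{8c(Y)}{p(a,b)}.$$

Efficiency of $Z$ now gives $c(X)+c(Y)\le8c(Y)$. Thus $c(Z)\ge c(X)+c(Y)\ge\frac87c(X)$. ∎

Next we control swaps. A tree *passes through* node $x$ if its root is a swap and either that swap is at $x$ or one of its inputs passes through $x$.

**Lemma 2 (truncation).** *Let $T$ have ends $u,v$ and pass through $x\ne u$. There is a tree $T'$ with ends $u,x$, no greater height and no more leaves, such that $c(T')<c(T)$ and $\gamma_xw(T')\ge w(T)$. The last inequality is strict if $w(T)>0$.*

*Proof.* Write $T=\mathrm{Swap}_z(X,Y)$, where $X$ has ends $u,z$, and use induction. If $x=z$, take $T'=X$; strictness follows from $w(Y)<1$. Otherwise, if $X$ passes through $x$, take the truncation of $X$. In the remaining case $Y$ passes through $x\neq z$. Truncate it to $Y'$ with ends $z,x$ and take $T'=\mathrm{Swap}_z(X,Y')$. In the last two cases the claims follow from the induction hypothesis, (3), and $w(T)=\gamma_zw(X)w(Y)$. ∎

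Taking $x=v$, and then exchanging the ends, shows that an efficient tree passes through neither of its ends.

For a cost bound $U\ge1$, put

$$H=\lfloor\log_{8/7}U\rfloor,\qquad D=(n-1)(H+1).$$

**Lemma 3 (height).** *An efficient tree of cost at most $U$ has height at most $D-1$.*

*Proof.* By Lemma 1, a root-to-leaf path contains at most $H$ purifications. Consider consecutive swaps $Z_1,\dots,Z_k$ on the path, listed from the top and performed at nodes $z_1,\dots,z_k$. Node $z_j$ is an end of $Z_{j+1}$, which passes through $z_{j+1},\dots,z_k$. Hence the $z_j$ are distinct. They also differ from the ends of $Z_1$, so $k\le n-2$. The height is at most $H+(H+1)(n-2)=D-1$. ∎

The second obstacle is precision. A shallow tree can still be exponentially large, and it may meet its threshold by a margin too small to detect. Put

$$\Gamma=6Q^2,\qquad J=\lceil\max\{4,\chi\}/\varepsilon\rceil,\qquad M=\Gamma^{3nJD}.$$

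If the input qualities of an operation have denominators $d_1,d_2$, its output quality has denominator at most $6Qd_1d_2$. By induction, a tree with $\ell$ leaves has a quality with denominator at most $Q^\ell(6Q)^{\ell-1}\le\Gamma^\ell$.

Let $R(x)$ be the largest fraction not exceeding $x$ with denominator at most $M$. It is monotone, satisfies $0\le x-R(x)\le1/M$, and is computable in polynomial time by continued fractions.

Let $\tilde w(S)$ be the quality of $S$ evaluated with $R$ applied after every operation. By (2), an operation multiplies the larger input error by at most $10/3$, and rounding adds at most $1/M$. Hence every tree $S$ of height at most $D$ satisfies

$$0\le w(S)-\tilde w(S)\le5^D/M\le\Gamma^{-6n-D-J}. \tag{6}$$

The last step uses $3nJD\ge6n+2D+J$, which holds because $J\ge4$.

**Lemma 4 (certification).** *Let $T$ be efficient, with $c(T)\le U$ and $w(T)\ge\theta_i$. There is a tree $T^*$ with the same ends and height at most $D$ such that $c(T^*)\le(1+\varepsilon)c(T)$ and $\tilde w(T^*)\ge\theta_i$.*

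*Proof.* If $\theta_i=0$, take $T^*=T$. Assume therefore that $\theta_i\ge1/Q$.

Call a tree *simple* if it has no purification and its swap nodes are distinct from each other and from its ends. A simple tree has fewer than $n$ leaves, and its subtrees are simple. Call a subtree of $T$ *critical* if it is not simple but both its inputs are. Critical subtrees, counted by position, are disjoint and have at most $2n$ leaves each. Every non-simple subtree contains one.

*Case 1: there are at most $J$ critical subtrees.* The root of every non-simple subtree lies on a path from the root of $T$ to a critical subtree. By Lemma 3 there are at most $J(D-1)$ such roots. Removing them leaves at most $JD$ simple trees, so $T$ has at most $nJD$ leaves. All qualities in $T$ then have denominators at most $M$. No rounding occurs, and $T^*=T$ works.

*Case 2: there are more than $J$ critical subtrees.* They are disjoint, so their contributions $\mu(Z)c(Z)$ sum to at most $c(T)$. Choose one with $\mu(Z)c(Z)\le c(T)/J$. We construct a strictly better tree $Z'$ with the same ends.

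- If $Z$ is a purification, let $Z'=\mathrm{Pur}(Z,Z)$. By Lemma 1, $Z$ has higher quality than both its inputs, so (2) gives $w(Z')>w(Z)$. Also $c(Z')\le4c(Z)$.
- Otherwise $Z=\mathrm{Swap}_z(X,Y)$, with ends $u,v$. It passes through neither end, and $X,Y$ are simple. Hence both $X$ and $Y$ pass through some $x\notin\{u,v,z\}$. Truncate them to $X'$ with ends $u,x$ and $Y'$ with ends $x,v$, and let $Z'=\mathrm{Swap}_x(X',Y')$. Simple trees have positive quality, so Lemma 2 gives $w(Z')>w(X)w(Y)\ge w(Z)$. Also $c(Z')\le\chi c(Z)$.

Let $T^*$ be $T$ with $Z$ replaced by $Z'$. Its height is at most $D$, and (5) gives $c(T^*)\le(1+\varepsilon)c(T)$.

It remains to bound the gain in quality. The tree $Z'$ has at most $4n$ leaves, so the denominator bound gives $w(Z')-w(Z)\ge\Gamma^{-6n}$.

Every subtree $S$ of $T$ has $w(S)\ge1/Q$. Indeed, this holds at the root, the inputs of a swap are no worse than its output, and the inputs of a purification exceed $1/4$ by Lemma 1.

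At a proper ancestor $S$ of $Z$, a gain in one input is multiplied by at least $w(S)$ if $S$ is a swap. It is multiplied by at least $\beta/3\ge w(S)/6$ if $S$ is a purification. Both factors are at least $1/\Gamma$. Thus $w(T^*)\ge\theta_i+\Gamma^{-6n-D}$, and (6) gives $\tilde w(T^*)\ge\theta_i$. ∎

### C. Selection of trees

Put $\delta=\varepsilon/(6D)$ and $B_j=(1+\delta)^j$. Let $K$ be the least index with $B_K\ge4U$, so that $B_K\le5U$.

Algorithm 1 keeps one entry for each pair of ends and each level $j\le K$. A nonempty entry holds a tree and a certified quality $\hat w$. To *offer* a tree with a given budget, find the lowest level $j$ for which $B_j$ is at least that budget. Store the tree there if the entry is empty or has smaller $\hat w$. Offers above $B_K$ are dropped.

**Algorithm 1: Selection of trees under prices $y$ and bound $U$.**

1. Offer each link $e$ with budget $y_e$ and certified quality $w_e$.
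2. For $j=0,\dots,K$, consider every two nonempty entries, possibly equal, whose levels satisfy $\max\{j_1,j_2\}=j$. For each operation that their ends allow:
   - compute its success probability $\hat p$ and output quality $w'$ from the two certified qualities;
   - offer the combined tree with budget $(B_{j_1}+B_{j_2})/\hat p$ and certified quality $R(w')$.
3. For each app $i$, return a tree $T_i$ of lowest level that joins $h_i$ to a peer and has $\hat w\ge\theta_i$, or report failure. Also return the vector $\hat N_i$ obtained from (3) with the probabilities $\hat p$.

Offers made while processing level $j$ go to higher levels. An entry is therefore final before it is used, and each tree can be stored as two pointers.

**Lemma 5.** *A tree $T_i$ returned from level $j$ is admissible and satisfies $\hat N_i\ge N(T_i)$ and $y\cdot\hat N_i\le B_j$. If the cheapest admissible tree for app $i$ has cost $c_i^*\le U$, then a tree is returned and $y\cdot\hat N_i\le(1+\varepsilon)^2c_i^*$.*

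*Proof.* By monotonicity, certified qualities and the probabilities $\hat p$ never exceed their true values. The first claim follows by induction on the level.

For the second, apply Lemma 4 to a cheapest admissible tree to obtain $T^*$. We claim that for every subtree $S$ of $T^*$, of height $t$, some entry with the same ends and some level $j$ satisfies

$$\hat w\ge\tilde w(S),\qquad B_j\le(1+\delta)^{2t+1}c(S). \tag{7}$$

All these budgets lie within the table, because $(1+\delta)^{2D+1}\le e^{\varepsilon/2}\le1+\varepsilon$ and $c(T^*)\le(1+\varepsilon)U$.

For a leaf, (7) holds by step 1. Otherwise, combine the entries that the induction hypothesis provides for the inputs of $S$. The certified quality offered is at least $\tilde w(S)$.

For a swap, $\hat p=p_S$. For a purification, (1) and (6) give

$$p_S-\hat p\le\Gamma^{-D-J}\le\frac{\varepsilon}{12D}=\frac\delta2 .$$

Since $\hat p\ge1/2$ in that case, $p_S\le(1+\delta)\hat p$ for both operations. The budget offered is thus at most $(1+\delta)^{2t}c(S)$. Rounding it up to a level proves (7), and taking $S=T^*$ proves the lemma. ∎

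### D. Resource allocation of apps

*The allocation repeatedly buys a cheap bundle of end-to-end pairs and raises the prices of the links that the bundle uses.* This is the method of [14]. We round the prices so that their range and bit length stay bounded.

Set

$$U=\Lambda\,\frac m\varepsilon\,\frac{C_{\max}}{C_{\min}},\qquad \Theta=\lceil\varepsilon^{-2}\log_2(2m)\rceil.$$

**Algorithm 2: Resource allocation of apps.**

1. Set $x=0$. Set $\omega_e=1$ and $\lambda_e=0$ for every link.
2. Let $\Omega=\sum_e\omega_e$, $k_e=\lceil m\omega_e/(\varepsilon\Omega)\rceil$ and $y_e=k_eC_{\max}/C_e$.
3. Run Algorithm 1, and find a cheap bundle $d$ for $\pi_i=y\cdot\hat N_i$.
4. Let $f_e=\sum_id_i\hat N_{i,e}/C_e$ and $s=1/\max_ef_e$.
5. Add $sd_i$ to each $x_{i,T_i}$. Add $sf_e$ to each $\lambda_e$, and multiply $\omega_e$ by $1+\varepsilon sf_e$.
6. Let $\lambda=\max_e\lambda_e$. If $\lambda<\Theta$, go to step 2. Otherwise return $x/\lambda$.

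In each round, steps 2–3 choose a peer and a tree for every app. Step 4 scales the bundle until it fills one link. Step 5 records the relative loads $\lambda_e$, and step 6 scales the accumulated rates back to the capacities.

*Proof of Theorem 1.* We have $1\le k_e\le m/\varepsilon$. Hence all prices are at least 1, and every app has an admissible tree of cost at most $U$. Lemma 5 therefore applies in every round. Since $\hat N_i\ge N(T_i)$, the output satisfies (4).

Consider one round, and any allocation whose rates $r$ have $\Phi(r)>0$. Multiplying (4) by $y_e$ and summing over the links gives $\sum_ic_i^*r_i\le C_{\max}\sum_ek_e$. The vector $r/\Phi(r)$ is a candidate bundle, so

$$\sum_ek_ef_e=\frac{\pi\cdot d}{C_{\max}}\le\frac{(1+\varepsilon)^3\sum_ek_e}{\Phi(r)}.$$

Now use $\sum_ek_e\le(1+\varepsilon)m/\varepsilon$ and $\omega_e/\Omega\le\varepsilon k_e/m$, and let $\Phi(r)$ approach $\mathrm{OPT}$. This gives

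$$\sum_e\frac{\omega_e}{\Omega}f_e\le\frac{(1+\varepsilon)^4}{\mathrm{OPT}}.$$

The round thus multiplies $\Omega$ by at most $\exp(\varepsilon s(1+\varepsilon)^4/\mathrm{OPT})$.

Let $\sigma$ be the sum of $s$ over all rounds. Since $0\le sf_e\le1$, we have $\omega_e\ge(1+\varepsilon)^{\lambda_e}$. At termination,

$$(1+\varepsilon)^\lambda\le m\exp\big(\varepsilon\sigma(1+\varepsilon)^4/\mathrm{OPT}\big).$$

Concavity and homogeneity make $\Phi$ superadditive, so the output has value at least $\sigma/\lambda$. Using $\lambda\ge\varepsilon^{-2}\ln m$, we obtain

$$\frac\sigma\lambda\ge\frac{\ln(1+\varepsilon)-\varepsilon^2}{\varepsilon(1+\varepsilon)^4}\,\mathrm{OPT}\ge(1-6\varepsilon)\,\mathrm{OPT}.$$

Replacing $\varepsilon$ by $\varepsilon/6$ gives the stated ratio.

We turn to the **time complexity**. Each round increases $\sum_e\lambda_e$ by at least 1, so there are at most $m\Theta$ rounds. Each makes $O(m+n^3K^2)$ offers, where $K=O(n\varepsilon^{-1}\log^2(2U))$. Certified qualities have $O(nJD\log Q)$ bits, and the $B_j$ have $O(K\log(1/\delta))$ bits.

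The vectors $\hat N_i$ also have polynomial length. A root-to-leaf path visits each table entry at most once, so the product of the numerators of all stored $\hat p$ is a common denominator. These bounds are the same in every round, because the $k_e$ are bounded integers. The lengths of $\omega,\lambda,x$ therefore grow only additively from round to round. ∎

## V. Performance Evaluation

Our evaluation is analytical, and we report no simulations.

**Dependence on the overhead.** When the operator asks whether given rates can be provided, no assumption on $\Lambda$ is needed, whatever the noise.

**Corollary 1.** *Given positive target rates $r^\circ$, one can either find an allocation with $r\ge(1-\varepsilon)r^\circ$ or correctly report that no allocation has $r\ge r^\circ$. The time is polynomial in the input length, $1/\varepsilon$ and $\chi$.*

*Proof.* Let $U=\max\{1,\sum_eC_e/\min_ir_i^\circ\}$. If the targets are feasible, summing (4) over the links shows that each app has an admissible tree of overhead at most $U$. Run Algorithm 1 with unit prices. If it fails for some app, the targets are infeasible. Otherwise, by Lemma 5, Theorem 1 applies with $\Lambda=5U$ and $\Phi(r)=\min_ir_i/r_i^\circ$. An output value below $1-\varepsilon$ implies $\mathrm{OPT}<1$. ∎

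**Corollary 2.** *Suppose that the network is connected, all links have fidelity above $1/2$, and local operations are noiseless ($\gamma_z=\beta=\nu=1$). If $\chi$ is polynomially bounded, the allocation problem has an FPTAS for arbitrary fidelity thresholds below 1.*

*Proof.* For $w>1/3$ let $\xi(w)=(1-w)/(3w-1)$. Then $\xi(w_e)\le Q$, and (1) gives

$$\xi(g(w,w))=\frac{3+w}{3(1+w)}\,\xi(w)\le\frac56\,\xi(w).$$

Since $1-w\le2\xi(w)$, applying $k=\lceil\log_{6/5}(2nQ^2)\rceil$ symmetric rounds brings any link to quality at least $1-1/(nQ)$. Swapping along a simple path then gives quality at least $1-1/Q\ge\theta_i$. The overhead is at most $\Lambda=n4^kq_{\min}^{-n}$, whose logarithm is polynomial in the input length. ∎

**Networks without memories.** In [1], a path consumes $1/\prod_zq_z$ pairs on each of its links per delivered pair, where $z$ ranges over the intermediate nodes. Algorithm 2 applies once Algorithm 1 is replaced by standard path rounding [15], [16].

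Extend walks from each host one hop at a time. After each hop, round both $\sum_ey_e$ and $1/\prod_zq_z$ up to powers of $1+\varepsilon/(4n)$. For each end node, hop count below $n$ and pair of rounded values, keep the walk of highest quality, computed exactly. By induction, every simple path is matched by a stored walk with the same rounded values and at least its quality. The cost error is at most $(1+\varepsilon/(4n))^{2n}\le1+\varepsilon$, and erasing loops harms neither cost nor quality. This gives an FPTAS in the model of [1], including directed links and unequal fidelities.

WRR has no such guarantee for any fixed $k$. Take one app with one peer and no fidelity constraint, and let all swaps succeed with probability $q$. Join the host to the peer by $k$ three-hop paths that share a first link of capacity 1. Add a disjoint four-hop path of capacity $C$. WRR uses only the $k$ shortest paths and delivers at most $q^2$. Algorithm 2 delivers at least $(1-\varepsilon)Cq^3$, for arbitrarily large $C$.

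**Necessity of approximation.** The hardness argument of [8] adapts to our model. Deciding whether positive integers $a_1,\dots,a_L$ can be split into two sets of equal product is NP-complete [18]. We may assume that their product is a square.

Build a chain of $L$ stages with $q_z=\gamma_z=1$. Stage $l$ has two unit-capacity links, of qualities $1/2$ and $1/(2a_l)$. One app joins the two extremes, with $\theta=2^{-L}(\prod_la_l)^{-1/2}$.

An equal split gives two disjoint admissible paths, and hence rate 2. Conversely, every admissible tree has a leaf in every stage. Rate 2 therefore saturates all links and forces each tree in use to have exactly one leaf per stage, which excludes purification. The rate-weighted mean of $\log w(T)$ is then $\log\theta$. So every tree in use has quality exactly $\theta$ and defines an equal split. Exact optimization is thus NP-hard even for one app.

## VI. Conclusions

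We have shown that distributed QC applications can share a quantum network within a factor $1-\varepsilon$ of the best adaptive protocol of swaps and recurrence purifications, while every delivered pair meets its fidelity threshold. Two facts make this possible. Each purification in a cheapest tree increases the cost by a constant factor. Moreover, such a tree is either small enough to evaluate exactly or can be improved by a detectable margin at little extra cost.

The guarantee is relative to the model of Sec. IV-A, and the polynomial bounds have not been optimized. Open directions include finite or decohering memories, purification that does not twirl to Werner form, and removing the dependence on $\chi$, which enters only through the arithmetic precision.
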